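# A short proof of $L^1$ contraction for $BV$ entropy solutions of conservation laws with discontinuous flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crasta, De Cicco and De Philippis proved the $L^1$ contraction property for $BV$ entropy solutions of $u_t+\operatorname{div}A(x,u)=0$ when the flux is $SBV$ in $x$. We give a short proof from textbook facts about $BV$ functions. It uses no kinetic formulation, doubling of variables, commutator estimate or chain rule. We show that the maximum of two solutions is a subsolution. By locality of the $BV$ derivative, the maximum solves the equation except where the two solutions jump across each other. There, the sign follows from the monotonicity of the Godunov flux. The argument applies to every flux that is uniformly Lipschitz in $u$ and whose $x$-derivatives are dominated by a single Radon measure.

## 1. Introduction

Let $Q=(0,T)\times\mathbb R^n$. We write $r\vee s=\max\{r,s\}$ and $r_+=r\vee0$, and $B_R$ is the ball of radius $R$ about the origin in $\mathbb R^n$. We consider the equation
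$$
L[u]=0\quad\text{in }\mathcal D'(Q),\qquad\text{where}\quad L[w]:=\partial_tw+\operatorname{div}_x\big[A(x,w)\big].
$$

### 1.1. The theorem

We recall the setting of [CDD]. Let $A\in L^\infty(\mathbb R^n\times\mathbb R;\mathbb R^n)$. Write $A'$ for its derivative in the second variable and $\nabla_x$ for the approximate gradient in the first. The hypotheses involve a constant $M$, a modulus of continuity $\omega$ and functions $g_1,g_2\in L^1(\mathbb R^n)$. They hold for all $k,l\in\mathbb R$ and all $x$ outside a fixed Lebesgue null set.

- **(H1)** $A(x,\cdot)\in C^1$ and $A(\cdot,k)\in SBV(\mathbb R^n;\mathbb R^n)$.
- **(H2)** $|A'(x,k)|\le M$.
- **(H3)** $|A'(x,k)-A'(x,l)|\le\omega(|k-l|)$.
- **(H4)** $|\nabla_xA(x,k)-\nabla_xA(x,l)|\le g_1(x)|k-l|$.
- **(H5)** The least upper bound $\sigma$ of the measures $|DA(\cdot,k)|$, $k\in\mathbb R$, is finite.
- **(H6)** The set $\mathcal N=\{x:\liminf_{r\to0}r^{1-n}\sigma(x+B_r)>0\}$ has finite $\mathcal H^{n-1}$ measure.
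- **(H7)** $|\nabla_xA'(x,k)-\nabla_xA'(x,l)|\le g_2(x)\,\omega(|k-l|)$.

The rectifiable set $\mathcal N$ carries the jumps of the flux. Let $\nu_{\mathcal N}$ be its normal, let $A^\pm$ be the traces of $A$ on it, and put $\lambda=\mathcal L^n+\mathcal H^{n-1}\llcorner\mathcal N$. Then $\operatorname{div}A(\cdot,k)=d_A(\cdot,k)\lambda$, where
$$
d_A=\operatorname{tr}\nabla_xA\ \text{ off }\mathcal N,\qquad d_A=(A^+-A^-)\cdot\nu_{\mathcal N}\ \text{ on }\mathcal N .
$$
The entropy flux of a convex $S\in C^2(\mathbb R)$ is $\eta(x,r)=\int_0^rA'(x,s)S'(s)\,ds$. In the same notation, $\operatorname{div}\eta(\cdot,r)=d_\eta(\cdot,r)\lambda$, with $d_\eta(x,r)=\int_0^rd_{A'}(x,s)S'(s)\,ds$. We shall use only that $d_\eta$ is a density of this divergence and is continuous in $r$.

**Definition** [CDD, Definition 3.2]. A function
$$u\in C([0,T];L^1(\mathbb R^n))\cap L^\infty(Q)\cap L^1((0,T);BV(\mathbb R^n))$$
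is an *entropy solution* if $L[u]=0$ and $u$ has an everywhere defined Borel representative $\hat u$, with $|\hat u|\le\|u\|_\infty$, such that for every convex $S\in C^2(\mathbb R)$
$$
\partial_tS(u)+\operatorname{div}_x\big[\eta(x,u)\big]+\big(S'(\hat u)\,d_A(x,\hat u)-d_\eta(x,\hat u)\big)\,dt\otimes\lambda\le0\quad\text{in }\mathcal D'(Q).\tag{1}
$$
(In the arXiv text of this definition, $A^+-A^-$ is misprinted as $A^+-A^+$.)

**Theorem 1** (the main theorem of [CDD]). *Assume (H1)–(H7). Any two entropy solutions $u,v$ satisfy*
$$
\int_{\mathbb R^n}|u(T,x)-v(T,x)|\,dx\le\int_{\mathbb R^n}|u(0,x)-v(0,x)|\,dx .
$$

### 1.2. Previous work

For smooth fluxes the result goes back to Vol'pert [V] for $BV$ solutions and to Kruzhkov [K] for bounded ones.

The proof in [CDD] rests on the nonautonomous chain rule of [ACDD]. It passes to a kinetic formulation, proves a commutator estimate, and evaluates the dissipation on $\mathcal N$. It ends with a case analysis over the orderings of the traces and of $\hat u,\hat v$. Crasta and De Cicco [CD] extended the theorem to a class of divergence-measure fluxes by proving a new chain rule and retracing that proof.

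Crasta, De Cicco, De Philippis and Ghiraldin [CDDG] proved a Kato inequality, with a remainder on $\mathcal N$, for bounded solutions under (H1)–(H5) and genuine nonlinearity. They combine doubling of variables with Ambrosio's lemma on difference quotients of $BV$ functions, and they obtain traces by a kinetic blow-up argument. For $BV$ solutions traces are automatic, so their method offers the shortest earlier route to Theorem 1 that I know. That route still needs the doubling argument with $BV$ coefficients, the structure theory of [ACDD], and a separate analysis of the remainder.

For piecewise regular interfaces, well-posedness without a $BV$ assumption on solutions was obtained by Andreianov and Mitrović [AM] and, recently, by Mitrović [M]. These results do not cover the general $SBV$ fluxes of Theorem 1.

### 1.3. What is new

We give a direct proof of the following statement, which contains Theorem 1. Assume only:

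- **(A1)** $A(x,\cdot)$ is $M$-Lipschitz for a.e. $x$.
- **(A2)** $A(\cdot,k)\in BV_{\rm loc}(\mathbb R^n;\mathbb R^n)$ and $|DA(\cdot,k)|\le\sigma$ for all $k$, where $\sigma$ is a locally finite measure.

For a constant $k$, the distribution $L[k]=dt\otimes\operatorname{div}A(\cdot,k)$ is then a locally finite measure.

**Theorem 2.** *Assume (A1) and (A2). Let $u,v\in C([0,T];L^1_{\rm loc}(\mathbb R^n))$ be such that $D_xu$ and $D_xv$ are locally finite measures on $Q$. Suppose that, for some Borel function $\hat u:Q\to\mathbb R$,*
$$
L[u]=0,\qquad L[u\vee k]\le\mathbf 1_{\{\hat u\le k\}}\,L[k]\quad\text{for all }k\in\mathbb Q,\tag{2}
$$
*and that the same holds for $v$ with some $\hat v$. Then $L[u\vee v]\le0$, and for every $R>0$*
$$
\int_{B_R}(u-v)_+(T,x)\,dx\le\int_{B_{R+MT}}(u-v)_+(0,x)\,dx .\tag{3}
$$

The inequality in (2) is (1) for the entropy $(u-k)_+$, as we check in Section 5. The flux in Theorem 2 need not be $C^1$ in $u$. Its $x$-derivative may have a Cantor part, and its jump set may have locally infinite measure.

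The simplification is that we never compute the full derivative of $A(x,u)$. We use the bound $|A(x,w)-A(x,w')|\le M|w-w'|$ instead. It shows that $L[u\vee v]$ is concentrated on the set where $u-v$ jumps across zero, and it identifies the density there. Shocks and discontinuities of the flux are treated together, and $\mathcal N$ plays no role in the proof of Theorem 2.

Several ideas are borrowed. Reducing uniqueness in $BV$ to an inequality at jump points is Vol'pert's strategy [V]. Working with maxima is familiar from monotone schemes [CM]. Lemma 3 is the elementary regularity part of [ACDD], reproved here under (A1) and (A2). Lemma 4 expresses the known dissipativity of Diehl's condition $\Gamma$ [D], that is, of the vanishing viscosity germ of [AKR]. Its proof uses the Godunov-flux description of that condition, as in Andreianov and Cancès [AC].

The only results we use without proof are the standard facts of the next section.

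## 2. Standard facts on $BV$ functions

Approximate limits are taken in the $L^1$ sense: $g$ has approximate limit $c$ at a point if the mean of $|g-c|$ over balls shrinking to that point tends to zero. One-sided limits $g^\pm$, or *traces*, are defined in the same way with the half-balls on the sides $\pm\nu$. A *jump point* is a point where, for some $\nu$, the traces exist and differ. Note that $Q$ has dimension $n+1$.

**(F0) Difference quotients.** Let $g\in L^1_{\rm loc}(Q;\mathbb R^m)$ and let $e$ be a coordinate direction. Then $\partial_eg$ is a locally finite measure if and only if $\|g(\cdot+se)-g\|_{L^1(K)}=O(|s|)$ as $s\to0$, for every compact $K\subset Q$. In particular, $BV_{\rm loc}(Q)$ is closed under $\vee$.

Now let $g\in BV_{\rm loc}(Q;\mathbb R^m)$.

**(F1) Structure** [AFP, Lemma 3.76 and Theorem 3.78]. The jump set of $g$ is a countably $\mathcal H^n$-rectifiable Borel set, oriented by the direction of the jump. At $\mathcal H^n$-a.e. other point, $g$ has an approximate limit. The measure $|Dg|$ vanishes on $\mathcal H^n$-null sets.

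**(F2) Traces** [AFP, Theorem 3.77]. Let $\Gamma\subset Q$ be a countably $\mathcal H^n$-rectifiable Borel set, oriented by a unit normal $\nu$. Then $g$ has traces $g^\pm$ at $\mathcal H^n$-a.e. point of $\Gamma$, and
$$Dg\llcorner\Gamma=(g^+-g^-)\otimes\nu\ \mathcal H^n\llcorner\Gamma .$$

**(F3) Locality** [AFP, Proposition 3.92 and Remark 3.93]. If $E$ is the Borel set where $g$ has approximate limit $0$, then $|Dg|(E)=0$.

The last fact is immediate from the coarea formula. For scalar $g$ we have $|Dg|(E)=\int|D\mathbf 1_{\{g>s\}}|(E)\,ds$. A perimeter measure is concentrated on points where the set has density $1/2$, whereas for $s\ne0$ the set $\{g>s\}$ has density $0$ or $1$ at every point of $E$.

## 3. Two lemmas

**Lemma 3.** *Assume (A1) and (A2). Let $w\in L^1_{\rm loc}(Q)$, and let $\partial$ be one of $\partial_t,\partial_{x_1},\dots,\partial_{x_n}$. If $\partial w$ is a locally finite measure, then so is $\partial[A(x,w)]$.*

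*Proof.* The function $A(x,w)$ is locally integrable, since $|A(x,w)|\le|A(x,0)|+M|w|$. For $h\in\mathbb R^n$ with $|h|\le1$, put
$$\Delta_h(x)=\sup_{k\in\mathbb Q}|A(x+h,k)-A(x,k)|.$$
Let $A_\varepsilon(\cdot,k)=\rho_\varepsilon*A(\cdot,k)$, with $\rho_\varepsilon$ a standard mollifier. By (A2), $|\nabla A_\varepsilon(\cdot,k)|\le\rho_\varepsilon*\sigma$, so
$$
|A_\varepsilon(x+h,k)-A_\varepsilon(x,k)|\le|h|\int_0^1(\rho_\varepsilon*\sigma)(x+sh)\,ds .
$$
The right side does not depend on $k$. For a.e. $x$ we have $A_\varepsilon(x,k)\to A(x,k)$ for all rational $k$. Fatou's lemma therefore gives $\int_{B_R}\Delta_h\,dx\le|h|\,\sigma(B_{R+2})$.

By (A1), for a.e. $x$ the supremum defining $\Delta_h(x)$ equals the supremum over all real $k$. Hence, almost everywhere,
$$
\big|A(x+h,w(t+\tau,x+h))-A(x,w(t,x))\big|\le M\,|w(t+\tau,x+h)-w(t,x)|+\Delta_h(x).
$$
The claim follows from (F0). ∎

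The second lemma concerns real numbers. Fix continuous functions $f^-,f^+:\mathbb R\to\mathbb R$. Call a triple $(u^-,\hat u,u^+)\in\mathbb R^3$ *admissible with flux $a$* if $f^-(u^-)=f^+(u^+)=a$ and
$$
f^+(u^+\vee k)-f^-(u^-\vee k)\le\mathbf 1_{\{\hat u\le k\}}\big(f^+(k)-f^-(k)\big)\quad\text{for all }k\in\mathbb Q.\tag{4}
$$

**Lemma 4.** *Let $(u^-,\hat u,u^+)$ and $(v^-,\hat v,v^+)$ be admissible with fluxes $a$ and $b$. If $u^-\le v^-$ and $u^+\ge v^+$, then $a\le b$.*

*Proof.* Consider the Godunov fluxes
$$
G^\pm(r,s)=\min_{[r,s]}f^\pm\ \text{ if }r\le s,\qquad G^\pm(r,s)=\max_{[s,r]}f^\pm\ \text{ if }r\ge s .
$$
Directly from the definition, they are nondecreasing in $r$ and nonincreasing in $s$. Let $p$ be the median of $u^-,\hat u,u^+$. We claim that
$$
a=G^-(u^-,p)=G^+(p,u^+).\tag{5}
$$
This is clear if $u^-=u^+$. Otherwise, apply (4) with rational $k$ strictly between $u^-$ and $u^+$. For such $k$, the conditions $\hat u\le k$ and $p\le k$ are equivalent.

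- If $u^-<u^+$, the left side of (4) is $a-f^-(k)$. So $f^-(k)\ge a$ for $k\in(u^-,p)$, and $f^+(k)\ge a$ for $k\in(p,u^+)$.
- If $u^->u^+$, the left side of (4) is $f^+(k)-a$. So $f^-(k)\le a$ for $k\in(p,u^-)$, and $f^+(k)\le a$ for $k\in(u^+,p)$.

In both cases (5) follows by continuity, since $f^\pm(u^\pm)=a$.

Likewise $b=G^-(v^-,q)=G^+(q,v^+)$, where $q$ is the median of $v^-,\hat v,v^+$. By monotonicity,
$$
\begin{aligned}
p\ge q&\ \Longrightarrow\ a=G^-(u^-,p)\le G^-(v^-,q)=b,\\
p\le q&\ \Longrightarrow\ a=G^+(p,u^+)\le G^+(q,v^+)=b .
\end{aligned}
$$
This proves the lemma. ∎

## 4. Proof of Theorem 2

Put $z=u\vee v$ and $F[w]=(w,A(x,w))$. Then $L[w]=\operatorname{div}_{t,x}F[w]$, and by (A1)
$$
|F[w]-F[w']|\le(1+M)\,|w-w'|\quad\text{a.e. in }Q.\tag{6}
$$

**Step 1. Regularity.** By Lemma 3, $\partial_tu=-\operatorname{div}_x[A(x,u)]$ is a locally finite measure. So $u\in BV_{\rm loc}(Q)$, and the same holds for $v$. Hence every $w$ in the countable family
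$$
\mathcal W=\{u,v,z\}\cup\{k,\ u\vee k,\ v\vee k:\ k\in\mathbb Q\}
$$
is in $BV_{\rm loc}(Q)$. By Lemma 3 again, $F[w]\in BV_{\rm loc}(Q;\mathbb R^{n+1})$. In particular $L[w]$ is a locally finite measure.

**Step 2. $L[z]$ is concentrated where $u$ and $v$ jump across each other.** Let $E_u$ be the set where $z-u$ has approximate limit $0$. By (6), the $BV_{\rm loc}$ field $g=F[z]-F[u]$ has approximate limit $0$ on $E_u$, so $|Dg|(E_u)=0$ by (F3). Since
$$\operatorname{div}_{t,x}g=L[z]-L[u]=L[z],$$
we get $|L[z]|(E_u)=0$. In the same way $|L[z]|(E_v)=0$, where $E_v$ is the set where $z-v$ has approximate limit $0$.

Now $z-u=(v-u)_+$ and $z-v=(u-v)_+$. So $E_u\cup E_v$ contains every point where $u-v$ has an approximate limit. It also contains every jump point of $u-v$ whose two traces are both $\ge0$ or both $\le0$.

Let $\Gamma$ be the set of the remaining jump points of $u-v$. By (F1), $\Gamma$ is countably $\mathcal H^n$-rectifiable and $L[z]$ is concentrated on it. We choose its normal $\nu$ so that
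$$
(u-v)^-<0<(u-v)^+\quad\text{on }\Gamma.\tag{7}
$$

**Step 3. The sign on $\Gamma$.** By (F2), at $\mathcal H^n$-a.e. point of $\Gamma$ all the fields $F[w]$, $w\in\mathcal W$, have traces. At such a point $(w\vee w')^\pm=w^\pm\vee w'^\pm$, and averaging (6) over half-balls gives
$$
|F[w]^\pm-F[w']^\pm|\le(1+M)\,|w^\pm-w'^\pm|\qquad(w,w'\in\mathcal W).
$$
Taking $w$ and $w'$ constant, we see that the functions $k\mapsto F[k]^\pm\cdot\nu$ extend from $\mathbb Q$ to Lipschitz functions $f^\pm$ on $\mathbb R$, which depend on the point. Taking $w'=k\to w^\pm$, we get $F[w]^\pm\cdot\nu=f^\pm(w^\pm)$. Thus (F2) gives
$$
L[w]\llcorner\Gamma=\big(f^+(w^+)-f^-(w^-)\big)\,\mathcal H^n\llcorner\Gamma\qquad(w\in\mathcal W).\tag{8}
$$

The hypotheses (2) for $u$ and $v$ are countably many relations between measures. Restrict them to $\Gamma$ and use (8) to compare densities with respect to the $\sigma$-finite measure $\mathcal H^n\llcorner\Gamma$. We find that, at $\mathcal H^n$-a.e. point of $\Gamma$, the triples $(u^-,\hat u,u^+)$ and $(v^-,\hat v,v^+)$ are admissible for $f^\pm$. Call their fluxes $a$ and $b$.

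By (7), $u^-<v^-$ and $u^+>v^+$. So $z^-=v^-$ and $z^+=u^+$, and the density of $L[z]$ in (8) is
$$
f^+(u^+)-f^-(v^-)=a-b .
$$
This is $\le0$ by Lemma 4. Together with Step 2, it proves $L[u\vee v]\le0$.

**Step 4. Integration.** Put $y=z-v=(u-v)_+$ and $\Phi=A(x,z)-A(x,v)$. Then
$$
\partial_ty+\operatorname{div}_x\Phi=L[z]-L[v]\le0,\qquad|\Phi|\le My .
$$
Given $\delta>0$, take a smooth nonincreasing $\psi:\mathbb R\to[0,1]$ with $\psi=1$ on $(-\infty,R+MT]$ and $\psi=0$ on $[R+MT+\delta,\infty)$. The function $\varphi(t,x)=\psi(|x|+Mt)$ is smooth on $\overline Q$ and satisfies $\partial_t\varphi=-M|\nabla_x\varphi|$. Hence $y\,\partial_t\varphi+\Phi\cdot\nabla_x\varphi\le0$.

Test the inequality for $y$ with $\theta(t)\varphi(t,x)$, where $0\le\theta\in C_c^\infty(0,T)$. This gives
$$\int_0^T\theta'(t)I(t)\,dt\ge0,\qquad\text{where }I(t)=\int_{\mathbb R^n}y(t,x)\varphi(t,x)\,dx .$$
Since $I$ is continuous on $[0,T]$, we get $I(T)\le I(0)$. Letting $\delta\to0$ gives (3). ∎

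## 5. Proof of Theorem 1

Hypotheses (H1), (H2) and (H5) imply (A1) and (A2). An entropy solution $u$ has the regularity required in Theorem 2 and satisfies $L[u]=0$. It remains to derive the inequality in (2) from (1), by smoothing the entropy $(u-k)_+$.

By (H2), the traces $A^\pm(x,\cdot)$ on $\mathcal N$ are $M$-Lipschitz. Let $\gamma=ng_1$ off $\mathcal N$ and $\gamma=2M$ on $\mathcal N$. By (H4) and (H6), $\gamma\in L^1(\lambda)$, and for $\lambda$-a.e. $x$
$$
|d_A(x,r)-d_A(x,s)|\le\gamma(x)\,|r-s|\qquad\text{for all }r,s\in\mathbb R.\tag{9}
$$

Fix $k\in\mathbb R$ and $\varepsilon>0$. Choose a convex $S\in C^2(\mathbb R)$ with $S=0$ on $(-\infty,k]$ and $S'=1$ on $[k+\varepsilon,\infty)$. Subtracting $\eta(x,k)$ from $\eta$ and $d_\eta(x,k)$ from $d_\eta$ does not change (1), because $\operatorname{div}\eta(\cdot,k)=d_\eta(\cdot,k)\lambda$. So we may take
$$
\eta(x,r)=\int_k^rA'(x,s)S'(s)\,ds=S'(r)A(x,r)-\int_k^rS''(s)A(x,s)\,ds .
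$$
Take the divergence in $x$ at fixed $r$. By Fubini's theorem,
$$
S'(r)\,d_A(x,r)-d_\eta(x,r)=\int_k^rS''(s)\,d_A(x,s)\,ds\qquad\text{for }\lambda\text{-a.e. }x.
$$
Both sides are continuous in $r$, so the exceptional set can be chosen independent of $r$. Thus (1) reads
$$
\partial_tS(u)+\operatorname{div}_x\big[\eta(x,u)\big]+\Big(\int_k^{\hat u}S''(s)\,d_A(x,s)\,ds\Big)\,dt\otimes\lambda\le0.\tag{10}
$$

By the choice of $S$, by (H2) and by (9), for all $r$ we have
$$
\begin{aligned}
\big|S(r)-\big((r\vee k)-k\big)\big|&\le\varepsilon,\\
\big|\eta(x,r)-\big(A(x,r\vee k)-A(x,k)\big)\big|&\le M\varepsilon,\\
\Big|\int_k^rS''(s)\,d_A(x,s)\,ds-S'(r)\,d_A(x,k)\Big|&\le\gamma(x)\,\varepsilon .
\end{aligned}
$$
Moreover $0\le S'\le1$, and $S'(r)\to\mathbf 1_{\{r>k\}}$ for every $r$ as $\varepsilon\to0$. Since $d_A(x,k)\,dt\otimes\lambda=L[k]$, dominated convergence in (10) gives
$$
L[u\vee k]-L[k]+\mathbf 1_{\{\hat u>k\}}L[k]\le0 .
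$$
This is the inequality in (2).

Theorem 2 therefore applies to any two entropy solutions $u,v$. Let $R\to\infty$ in (3), exchange $u$ and $v$, and add the two inequalities. This proves Theorem 1. ∎

## References

[ACDD] L. Ambrosio, G. Crasta, V. De Cicco, G. De Philippis, *A nonautonomous chain rule in $W^{1,p}$ and $BV$*, Manuscripta Math. 140 (2013), 461–480.

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[AC] B. Andreianov, C. Cancès, *On interface transmission conditions for conservation laws with discontinuous flux of general shape*, J. Hyperbolic Differ. Equ. 12 (2015), 343–384.

[AKR] B. Andreianov, K. H. Karlsen, N. H. Risebro, *A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux*, Arch. Ration. Mech. Anal. 201 (2011), 27–86.

[AM] B. Andreianov, D. Mitrović, *Entropy conditions for scalar conservation laws with discontinuous flux revisited*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015), 1307–1335.

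[CM] M. G. Crandall, A. Majda, *Monotone difference approximations for scalar conservation laws*, Math. Comp. 34 (1980), 1–21.

[CD] G. Crasta, V. De Cicco, *On the chain rule formulas for divergences and applications to conservation laws*, Nonlinear Anal. 153 (2017); arXiv:1605.09005.

[CDD] G. Crasta, V. De Cicco, G. De Philippis, *Kinetic formulation and uniqueness for scalar conservation laws with discontinuous flux*, Comm. Partial Differential Equations 40 (2015), 694–726; arXiv:1404.5837.

[CDDG] G. Crasta, V. De Cicco, G. De Philippis, F. Ghiraldin, *Structure of solutions of multidimensional conservation laws with discontinuous flux and applications to uniqueness*, Arch. Ration. Mech. Anal. 221 (2016), 961–985; arXiv:1509.08273.

[D] S. Diehl, *A uniqueness condition for nonlinear convection-diffusion equations with discontinuous coefficients*, J. Hyperbolic Differ. Equ. 6 (2009), 127–159.

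[K] S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Mat. Sb. 81 (1970), 228–255.

[M] D. Mitrović, *Multidimensional scalar conservation laws with discontinuous flux: well-posedness without non-degeneracy*, arXiv:2607.17310 (2026).

[V] A. I. Vol'pert, *The spaces $BV$ and quasilinear equations*, Mat. Sb. 73 (1967), 255–302.
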